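\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bk}{\mathbf k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Holme's theorem for affine toric and spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

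\begin{abstract}
We show that an affine variety $Z$ admits a closed embedding, with image in the regular part, into every affine spherical variety that has no nonconstant invertible functions and has dimension at least $\max(2\dim Z+1,\dim TZ)$. This includes all normal affine toric varieties without torus factors. The same bound works for every smooth flexible variety on which a connected solvable group has an open orbit. For an arbitrary smooth flexible affine target in this range we show that every finite morphism from $Z$ can be deformed to a closed embedding.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be an affine algebraic variety, possibly singular or reducible, over an algebraically closed field $\bk$ of characteristic zero. Denote its Zariski tangent bundle by $TZ$ and put
$$\ED(Z)=\max(2\dim Z+1,\dim TZ).$$
Holme's theorem \cite[Theorem 7.4]{Hol} (see also \cite{Swan}, \cite{Ka91}, \cite{Sr}) provides a closed embedding $Z\hookrightarrow\A^n$ whenever $n\geq\ED(Z)$. We are interested in the varieties that can replace $\A^n$ in this statement. The natural candidates are the flexible ones, i.e., those whose regular part is a single orbit of the group $\SAut$ generated by all $\G_a$-actions.

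Kaliman proved that $Z$ has an injective immersion into every smooth flexible variety of dimension at least $\ED(Z)$ and asked whether there is a closed embedding \cite[Theorem 3.7 and Remark 3.8]{Ka21}. What is missing is properness. Feller and van Santen \cite{FS} constructed closed embeddings of smooth varieties $Z$ into simple algebraic groups of dimension at least $2\dim Z+2$. Kaliman \cite{Ka25} reached the bound $\ED(Z)$ for special linear and symplectic groups, and for smooth flexible varieties with an action of a vector group all of whose orbits have dimension at least $\dim Z$.

For a normal affine toric variety $Y$ without torus factors, \cite[Theorem 5.3]{Ka21} gives a closed embedding with image in $Y_\reg$ under an extra assumption: $\dim Z$ must be less than the codimension of the preimage of the singular locus in the total coordinate space of $Y$. This codimension is $2$ as soon as some pair of extremal rays of the cone of $Y$ does not span a regular face, and then the theorem covers nothing beyond curves. Our first result removes the extra assumption. It holds for all spherical varieties, i.e., normal varieties with an action of a connected reductive group whose Borel subgroup has a dense orbit.

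\begin{thm}\label{int.t1} {\rm (Corollary \ref{sph.c1})}
Let $Y$ be an affine spherical variety without nonconstant invertible functions, for instance, a normal affine toric variety without torus factors. Then every affine variety $Z$ with $\ED(Z)\leq\dim Y$ is isomorphic to a closed subvariety of $Y$ contained in $Y_\reg$.
\end{thm}

Further examples of such $Y$ are semisimple groups and their symmetric spaces, normal affine cones over flag varieties, and determinantal varieties. The assumption on invertible functions cannot be dropped, since a torus contains no line. The number $2\dim Z+1$ cannot be lowered for affine spaces \cite{BMS} or for any semisimple group \cite[Corollary 4.4]{FS}.

The varieties in Theorem \ref{int.t1} are flexible by \cite{AKuZ} in the toric case and by a recent theorem of Shafarevich \cite{Sh} in general. Thus it follows from the next statement, which answers Kaliman's question for a larger class of targets.

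\begin{thm}\label{int.t2} {\rm (Theorem \ref{sph.t2})}
Let $X$ be a smooth quasi-affine flexible variety on which a connected solvable linear algebraic group acts with an open orbit. Then every affine variety $Z$ with $\ED(Z)\leq\dim X$ admits a closed embedding into $X$.
\end{thm}

We obtain properness first and injectivity afterwards. The second step works for all flexible varieties. For affine targets it reads as follows.

\begin{thm}\label{int.t3} {\rm (Theorem \ref{fle.t1} and Corollary \ref{fle.c1})}
Let $X$ be a smooth affine flexible variety of dimension $n$ and $Z$ be an affine variety with $\ED(Z)\leq n$. Then every finite morphism $Z\to X$ is connected to a closed embedding by a chain of $\A^1$-families of finite morphisms. In particular, Holme's theorem holds for $X$ if and only if there is a finite morphism $\A^{\lfloor (n-1)/2\rfloor}\to X$.
\end{thm}

The main work is then the construction of a finite morphism $\A^d\to X$. Either an orbit of the unipotent radical is large enough, or we use the torus. In the latter case the morphism has to cross invariant divisors without meeting their pairwise intersections, which in the setting of Theorem \ref{int.t1} may all be singular. For this purpose we construct a finite morphism $\A^d\to\A^{d+2}$ whose coordinates are pairwise comaximal.

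Section 2 collects the known results that we need, and Section 3 contains the proof of Theorem \ref{int.t3}. In Section 4 we find a hypersurface in $\A^d$ such that both the hypersurface and its complement are finite over tori. It is used in Section 5 to produce the morphism $\A^d\to\A^{d+2}$. Section 6 deals with actions of solvable groups. Theorems \ref{int.t1} and \ref{int.t2} are proved in Section 7.

\section{Flexible varieties and finite morphisms: preliminaries}

\begin{defi}
A smooth irreducible quasi-affine variety $X$ of dimension at least $2$ is \emph{flexible} if $\SAut(X)$ acts transitively on $X$.
\end{defi}

For a variety $X$ we write $\Delta_X$ for the diagonal in $X\times X$ and $(TX)^*$ for the complement of the zero section in $TX$. If $X$ is flexible, then $\SAut(X)$ is transitive on $(X\times X)\setminus\Delta_X$ and on $(TX)^*$ \cite{AFKKZ}, \cite{FKZ}. The transversality theorem \cite[Theorem 1.15]{AFKKZ} therefore takes the following form, see \cite[Theorem 2.2 and Proposition 2.8]{Ka21}.

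\begin{thm}\label{pre.t1}
Let $X$ be a smooth quasi-affine flexible variety. There is an irreducible algebraic family $\cA$ of automorphisms of $X$ with the following property. If $Y$ is one of $X$, $(X\times X)\setminus\Delta_X$, $(TX)^*$ and $S,S'\subset Y$ are constructible, then for a general $\alpha\in\cA$
$$\dim(S\cap\alpha(S'))\leq\dim S+\dim S'-\dim Y.$$
\end{thm}

We use Zariski's main theorem in its algebraic form \cite[Tag 00Q9]{St}.

\begin{thm}\label{pre.t2}
Let $g:Z\to\A^m$ be a morphism from an affine variety, $R$ be the integral closure of $\bk[g_1,\ldots,g_m]$ in $\bk[Z]$, and $J$ be the ideal
$$J=\{F\in R\mid \text{for every }\varphi\in\bk[Z]\text{ one has }F^l\varphi\in R\text{ for }l\gg0\}$$
of $R$. If $z\in Z$ is isolated in $g^{-1}(g(z))$, then $F(z)\neq0$ for some $F\in J$.
\end{thm}

\begin{nota}\label{pre.n1}
Put $\cO=\bk[[\tau]]$ and $K=\bk((\tau))$, and let $|\cdot|$ be a $\tau$-adic absolute value on $K$. A $K$-point $z$ of an affine variety $V$ is \emph{bounded} if $|\varphi(z)|\leq1$ for all $\varphi\in\bk[V]$. By the valuative criterion of properness, a morphism $V\to\A^m$ is finite if and only if it sends unbounded points to unbounded points.

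For $v\in K^m$ put $|v|=\max_i|v_i|$ and $\|v\|=\max(1,|v|)$. A polynomial $\varphi$ over $\bk$ satisfies $|\varphi(v)|\leq\|v\|^{\deg\varphi}$. For $v\neq0$ let $[v]\in\PP^{m-1}(\bk)$ be the limit of the line $Kv$ at $\tau=0$. Comparing lowest order terms one sees that
\begin{equation}\label{pre.eq1}
|av+bw|=\max(|a||v|,|b||w|)\quad\text{for all }a,b\in K,\text{ if }[v]\neq[w].
\end{equation}
\end{nota}

\section{An embedding theorem for flexible varieties}

\begin{defi}
A morphism $f:Z\to X$ from an affine variety to a quasi-affine one is \emph{strongly finite} if $\bk[Z]$ is integral over $f^*\bk[X]$.
\end{defi}

Such a morphism is finite, because its composition with a suitable morphism $X\to\A^m$ is finite. For affine $X$ the two notions agree.

We shall remove double points of $f$ step by step, sliding its values along the orbits of a $\G_a$-action. This idea is taken from \cite[Section 2]{FS}, where the action defines a principal bundle and properness is guaranteed by an invariant morphism on $X$ whose composition with $f$ is finite. The next lemma makes both assumptions unnecessary. Recall that a $\G_a$-action $(t,x)\mapsto t.x$ with vector field $\delta$ satisfies $a(t.x)=\sum_j t^j(\delta^ja)(x)/j!$ for $a\in\bk[X]$, the sum being finite.

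\begin{lem}\label{fle.l1}
Let $f:Z\to X$ be strongly finite and $h\in\bk[Z]$ be integral over $f^*(\Ker\delta)$. Then the morphism $f_h:Z\to X$, $z\mapsto h(z).f(z)$, is strongly finite.
\end{lem}

\begin{proof}
The maps $f^*$ and $f_h^*$ agree on $\Ker\delta$, so $h$ is integral over $f_h^*\bk[X]$. Hence so is $f^*a=\sum_j(-h)^jf_h^*(\delta^ja)/j!$ for every $a\in\bk[X]$. It follows that $\bk[Z]$ is integral over $f_h^*\bk[X]$.
\end{proof}

\begin{lem}\label{fle.l2}
Let $X$ be a smooth quasi-affine flexible variety of dimension $n\geq\ED(Z)$, $f:Z\to X$ be finite and $z_0\in Z$. There is a $\G_a$-action on $X$, with vector field $\delta$, such that

{\rm (i)} there are only finitely many pairs $(z,z')$ for which $f(z)$ and $f(z')$ are distinct points of one orbit;

{\rm (ii)} the set $\Xi$ of $\xi\in TZ$ for which $\dd f(\xi)$ is nonzero and is a multiple of the value of $\delta$ lies in finitely many one-dimensional subspaces of tangent spaces of $Z$;

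{\rm (iii)} $\delta$ does not vanish at $f(z_0)$, and $z_0$ is isolated in its fiber of $\pi\circ f$ for some invariant morphism $\pi:X\to\A^{n-1}$.
\end{lem}

\begin{proof}
We take any nontrivial action and show that its conjugate by a general $\alpha\in\cA$ works, where $\cA$ is as in Theorem \ref{pre.t1}.

The pairs of distinct points lying in one orbit form a constructible set $E$ of dimension at most $n+1$. The set $(f(Z)\times f(Z))\setminus\Delta_X$ has dimension at most $2\dim Z\leq n-1$, so it meets $\alpha(E)$ in a finite set. As $f$ has finite fibers, this gives (i).

The nonzero multiples of values of $\delta$ form a set $L\subset(TX)^*$ of dimension $n+1$. Let $S_j\subset(TX)^*$ be the constructible set over which the fibers of $\dd f:TZ\to TX$ have dimension $j\geq0$. Then $\dim S_j\leq\dim TZ-j\leq n-j$, whence $\dim(S_j\cap\alpha(L))\leq1-j$. Thus $\dim\Xi\leq1$ for the conjugate action. Since $\Xi$ is stable under scaling by $\bk^*$, we get (ii).

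The algebra $\Ker\delta$ has transcendence degree $n-1$. Let $\pi:X\to\A^{n-1}$ be given by algebraically independent elements of it, and let $X_0$ be the dense open set where $\pi$ is smooth and $\delta\neq0$. Near $x\in X_0$ the fiber of $\pi$ through $x$ is a smooth curve and hence coincides with the orbit of $x$. For a general $\alpha$ we have $f(z_0)\in\alpha(X_0)$. So, after conjugation, every point near $z_0$ in its fiber of $\pi\circ f$ is mapped by $f$ to the orbit of $f(z_0)$. By (i) and the finiteness of $f$ there are finitely many such points, which proves (iii).
\end{proof}

\begin{thm}\label{fle.t1}
Let $X$ be a smooth quasi-affine flexible variety and $Z$ be an affine variety with $\ED(Z)\leq\dim X$. Then every strongly finite morphism $f:Z\to X$ is connected to a strongly finite closed embedding by a chain of $\A^1$-families of strongly finite morphisms.
\end{thm}

\begin{proof}
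Consider the closed subsets
\begin{align*}
\cD(f)&=\{(z,z')\mid f(z)=f(z')\}\subset(Z\times Z)\setminus\Delta_Z,\\
\cK(f)&=\{\xi\mid\dd f(\xi)=0\}\subset(TZ)^*.
\end{align*}
A finite morphism for which both are empty is a closed embedding. By Noetherian induction it suffices to show that a nonempty $\cD(f)\sqcup\cK(f)$ can be made strictly smaller within one $\A^1$-family.

Pick either $(z_0,z_1)\in\cD(f)$ or a vector $\xi_0\in\cK(f)$ based at a point $z_0$. Choose an action as in Lemma \ref{fle.l2} and apply Theorem \ref{pre.t2} to $\pi\circ f$. We get $F\in J$ with $F(z_0)\neq0$. Choose $\varphi\in\bk[Z]$ with $\varphi(z_0)=1$, $\varphi(z_1)=0$ in the first case and with $\varphi(z_0)=0$, $\dd\varphi(\xi_0)\neq0$ in the second. For large $l$ the function $h=F^l\varphi$ is integral over $f^*(\Ker\delta)$, and $h(z_0)\neq h(z_1)$, respectively $\dd h(\xi_0)\neq0$. By Lemma \ref{fle.l1} all the morphisms $f_{ch}$, $c\in\bk$, are strongly finite.

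A pair in $\cD(f_{ch})\setminus\cD(f)$ is one of the finitely many pairs in Lemma \ref{fle.l2}(i). For each of them the equality $f_{ch}(z)=f_{ch}(z')$ is a closed condition on $c$ that fails at $c=0$. Hence $\cD(f_{ch})\subset\cD(f)$ for a general $c$.

For $\xi\in T_zZ$ the vector $\dd f_{ch}(\xi)$ is the image of
$$\dd f(\xi)+c\,\dd h(\xi)\,\delta_{f(z)}$$
under the differential of the automorphism $x\mapsto(ch(z)).x$. So a vector in $\cK(f_{ch})\setminus\cK(f)$ lies in $\Xi$, and the line it spans determines $c$. By Lemma \ref{fle.l2}(ii), $\cK(f_{ch})\subset\cK(f)$ for a general $c$.

Finally, $\delta_{f(z_0)}\neq0$, and so the stabilizer of $f(z_0)$ is trivial. Thus for $c\neq0$ we have $(z_0,z_1)\notin\cD(f_{ch})$, respectively $\xi_0\notin\cK(f_{ch})$.
\end{proof}

\begin{cor}\label{fle.c1}
Let $X$ be a smooth quasi-affine flexible variety that admits a strongly finite morphism from $\A^d$. Then every affine variety $Z$ with $\dim Z\leq d$ and $\ED(Z)\leq\dim X$ admits a strongly finite closed embedding into $X$.
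\end{cor}

\begin{proof}
Noether normalization gives a finite morphism $Z\to\A^d$. Apply Theorem \ref{fle.t1} to the composition $Z\to\A^d\to X$.
\end{proof}

Since $\ED(\A^d)=2d+1$, this completes the proof of Theorem \ref{int.t3}.

\section{Hypersurfaces with enough units}

\begin{defi}
For an affine variety $V$ let $\bk[V]^\natural$ be the integral closure in $\bk[V]$ of the subalgebra generated by the invertible functions. We say that $V$ has \emph{enough units} if $\bk[V]^\natural=\bk[V]$.
\end{defi}

The algebras $\bk[V]^\natural$ are compatible with pullbacks. A finite disjoint union of varieties with enough units has enough units.

\begin{lem}\label{uni.l1}
If $V$ has enough units and $\dim V\leq e$, then there is a finite morphism $V\to\G_m^e$. Consequently, there is a finite morphism $V\to\A^{e+1}$ with invertible coordinates.
\end{lem}

\begin{proof}
Some units $u_1,\ldots,u_s$ define a finite morphism $V\to\G_m^s$. If $s>e$, they satisfy a nonzero Laurent polynomial relation. After a monomial change of coordinates the monomials in this relation have pairwise distinct degrees in $u_s$. Then $u_s$ and $u_s^{-1}$ are integral over $\bk[u_1^{\pm1},\ldots,u_{s-1}^{\pm1}]$, and $u_s$ can be omitted. For the last claim identify $\G_m^e$ with the hypersurface $x_0\cdots x_e=1$ in $\A^{e+1}$.
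\end{proof}

\begin{lem}\label{uni.l2}
For every $d\geq0$ there is a polynomial $p$ on $\A^d$ with $p(0)=1$ such that both $\{p=0\}$ and $\{p\neq0\}$ have enough units.
\end{lem}

\begin{proof}
For $d=0$ take $p=1$. Let $q$ be such a polynomial on $\A^{d-1}$. In coordinates $(y,t)$ on $\A^{d-1}\times\A^1$ put
$$a=q(ty),\qquad b=q(ay),\qquad c=1+abt,\qquad p=abc.$$
Then $p(0)=1$. The hypersurfaces $\{a=0\}$, $\{b=0\}$, $\{c=0\}$ are pairwise disjoint, since $a=0$ implies $b=c=1$ and $b=0$ implies $c=1$. It suffices to show that $y_1,\ldots,y_{d-1},t\in\bk[V]^\natural$ when $V$ is one of these hypersurfaces or $\{p\neq0\}$. By the choice of $q$, the coordinates of a morphism $w:V\to\A^{d-1}$ lie in $\bk[V]^\natural$ whenever $q(w)$ is zero or invertible.

On $V=\{a=0\}$ this gives $ty_i\in\bk[V]^\natural$. The function $t$ is invertible on $V$ because $a\equiv1 \bmod t$, and this case is settled.

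On each of the other three varieties $a$ is invertible and $b$ is zero or invertible. Hence $ty_i$, $ay_i$ and $y_i$ lie in $\bk[V]^\natural$. On $\{b=0\}$ the equation $q(ay)=0$ reads $1=\sum y_ir_i$, where the $r_i$ are polynomials in $a$ and $y$. Thus $t=\sum(ty_i)r_i\in\bk[V]^\natural$. On $\{c=0\}$ and on $\{p\neq0\}$ we have $t=(c-1)/(ab)\in\bk[V]^\natural$.
\end{proof}

\section{Finite morphisms with comaximal coordinates}

Two functions on an affine variety are \emph{comaximal} if they have no common zero. The complement of a subvariety of codimension $2$ in an affine space is flexible by the Gromov--Winkelmann theorem (see \cite{FKZ}), so there are many morphisms with pairwise comaximal coordinates. The point of the next statement is finiteness.

\begin{thm}\label{com.t1}
For every $d\geq1$ there is a finite morphism $\A^d\to\A^{d+2}$ with pairwise comaximal coordinates.
\end{thm}

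We start from a finite morphism with invertible coordinates defined off a hypersurface $P$. We then modify it so that only one coordinate has a pole along $P$, and finally we remove this pole.

\begin{nota}\label{com.n1}
Put $m=d+2$ and $A=\bk[\A^d]$. Take $p$ as in Lemma \ref{uni.l2} and let $P=\{p=0\}$, $V=\A^d\setminus P$. A point $z\in V(K)$ is unbounded exactly when $\|z\|>1$ or $|p(z)|<1$.

By Lemma \ref{uni.l1} there is a finite morphism $(u_1,\ldots,u_d):V\to\G_m^d$. For an integer $e$ define $f=(f_1,\ldots,f_m):V\to\A^m$ by
$$f_i=p^{-(d+1-i)e}u_i\quad(i\leq d),\qquad f_{d+1}=p,\qquad f_{d+2}=(f_1\cdots f_{d+1})^{-1}.$$
The coordinates of $f$ are invertible, and $f$ is finite because each $u_i^{\pm1}$ is a polynomial in them. We take $e$ so large that
\begin{equation}\label{com.eq1}
f_j/f_i\in pA\quad\text{for all }i<j.
\end{equation}

By Lemma \ref{uni.l1} there are also $g_1,\ldots,g_d\in A$ that have no zeros on $P$ and define a finite morphism $P\to\A^d$. Put $g_{d+1}=1+p$ and $g_{d+2}=1/p$, and let $g=(g_1,\ldots,g_m):V\to\A^m$.
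\end{nota}

\begin{lem}\label{com.l1}
There is $\eta\in A^m$ such that $g'=g+p^2\eta$ satisfies $|g'(z)|>1$ and $[g'(z)]\neq[f(z)]$ for every unbounded $z\in V(K)$.
\end{lem}

\begin{proof}
Let $C\geq1$ be an integer bounding the degrees of the polynomials $g_i$ for $i<m$ and $f_j/(pf_1)$ for $j>1$. Let $\mu=(\mu_1,\ldots,\mu_s)$ be the vector of all monomials of degree at most $3C$, so that $|\mu(z)|=\|z\|^{3C}$. Taking the closure of a graph, we find a projective completion $\bar V$ of $V$ to which
$$(f_1:\ldots:f_m):V\to\PP^{m-1}\quad\text{and}\quad(g:p^2\mu):V\to\PP^{m+s-1}$$
extend as morphisms. For $b\in\bar V\setminus V$ let the line $\ell_b\subset\bk^m$ and the point $(g_b:\mu_b)$ be the values of these extensions at $b$.

If $\mu_b\neq0$, then the $m\times s$ matrices $\Lambda$ over $\bk$ with $g_b+\Lambda\mu_b\in\ell_b$ form an affine subspace of codimension $m-1$. Since $\dim(\bar V\setminus V)\leq d-1<m-1$, there is a matrix $\Lambda$ such that $g_b+\Lambda\mu_b\notin\ell_b$ for all $b\in\bar V\setminus V$ with $\mu_b\neq0$. Put $\eta=\Lambda\mu$.

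Let $z\in V(K)$ be unbounded and $b\in\bar V\setminus V$ be its limit at $\tau=0$. Suppose that $\mu_b\neq0$. Then $[g'(z)]$ is spanned by the nonzero vector $g_b+\Lambda\mu_b$, so it differs from $\ell_b=[f(z)]$. Moreover,
$$|g'(z)|=|(g(z),p(z)^2\mu(z))|\geq\max(|p(z)|^{-1},\,|p(z)|^2\|z\|^{3C})>1.$$

Suppose now that $\mu_b=0$. Then
$$|p(z)|^2\|z\|^{3C}<|g(z)|\leq\max(\|z\|^C,|p(z)|^{-1}).$$
Whichever term gives the maximum, we obtain $|p(z)|\,\|z\|^C<1$. By the choice of $C$ this implies
$$[f(z)]=(1:0:\ldots:0),\qquad[g'(z)]=[g(z)]=(0:\ldots:0:1),$$
and $|g'(z)|=|p(z)|^{-1}>1$.
\end{proof}

\begin{lem}\label{com.l2}
There is a finite morphism $y:V\to\A^m$ with pairwise comaximal coordinates such that $y-g\in p^2A^m$.
\end{lem}

\begin{proof}
Let $g'$ be as in Lemma \ref{com.l1}. For $i<j$ put
$$\Delta_{ij}=\frac{f_ig_j'-f_jg_i'}{f_i}\quad(j<m),\qquad\Delta_{im}=p\,\frac{f_ig_m'-f_mg_i'}{f_i}.$$
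By \eqref{com.eq1} these functions belong to $A$, and modulo $p$ they are congruent to $g_j$ and $1$ respectively. So their product $\Delta$ is comaximal with $p$. Choose $\nu\geq3$ with $p^{\nu-2}f\in A^m$, choose $\theta\in\Delta A$ with $\theta\equiv1\bmod p^\nu$, and put
$$y=(1-\theta)f+\theta g'.$$
Then $y-g=(1-\theta)(f-g')+p^2\eta\in p^2A^m$.

For an unbounded $z\in V(K)$ we have $|f(z)|>1$, $|g'(z)|>1$ and $\max(|1-\theta(z)|,|\theta(z)|)\geq1$. Since $[f(z)]\neq[g'(z)]$, formula \eqref{pre.eq1} gives $|y(z)|>1$. Hence $y$ is finite.

Let $z$ be a closed point of $V$. If $\Delta(z)=0$, then $y(z)=f(z)$ has no zero coordinate. Otherwise all $2\times2$ minors of the matrix with rows $f(z)$ and $g'(z)$ are nonzero, so a nontrivial linear combination of the rows has at most one zero coordinate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{com.t1}]
Take $y$ as in Lemma \ref{com.l2}. Its first $m-1$ coordinates define a morphism $y':\A^d\to\A^{m-1}$. On $P$ they coincide with $g_1,\ldots,g_{m-1}$, so they have no zeros there and $y'|_P$ is finite. Since $y_{m-1}-1\in p(1+pA)$, the set $\{y_{m-1}=1\}$ coincides with $P$ in a neighborhood of $P$. Therefore every point of $P$ is isolated in its fiber of $y'$.

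Let $R$ and $J$ be associated with $y'$ as in Theorem \ref{pre.t2}. Then the ideal $J'=y_1\cdots y_{m-1}J$ of $R$ has no common zero on $P$. The extension $R/(R\cap pA)\subset A/pA$ is integral, so $J'+(R\cap pA)=R$ by the lying-over theorem. Thus
$$1-F=pq\quad\text{for some }F\in J',\ q\in A.$$
Choose $l\geq1$ such that $F^lq$ and the products of $F^l$ with the coordinates of $\A^d$ belong to $R$. Put
$$x_i=y_i\quad(i<m),\qquad x_m=y_m-F^l/p.$$
Both $y_m-1/p$ and $(1-F^l)/p$ lie in $A$, so $x_m\in A$.

Let $x_i$ vanish at a closed point, where $i<m$. This point lies in $V$ and $F$ vanishes there. So $x=y$ at this point and the other coordinates of $x$ are nonzero. Hence $x_1,\ldots,x_m$ are pairwise comaximal.

To prove finiteness, let $z\in K^d$ be unbounded with $y'(z)$ bounded. All elements of $R$ have absolute value at most $1$ at $z$. As $\|z\|>1$, the choice of $l$ forces $|F(z)|<1$, whence $|p(z)q(z)|=1$. In particular, $z$ is an unbounded point of $V(K)$, and the finiteness of $y$ gives $|y_m(z)|>1$. On the other hand,
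$$|F(z)^l/p(z)|=|F(z)^lq(z)|\leq1.$$
Therefore $|x_m(z)|>1$, and $x$ is finite.
\end{proof}

\section{Actions of solvable groups: preliminaries}

\begin{nota}\label{sol.n1}
In this section $X$ is a smooth irreducible quasi-affine variety of dimension $n$ without nonconstant invertible functions. A connected solvable linear algebraic group $B=U\rtimes T$, with unipotent radical $U$ and maximal torus $T$, acts on $X$ with an open orbit $X^\circ=B.o$. We use the following objects, familiar from the Luna--Vust theory \cite{Kn}.
\begin{itemize}
\item $M$ is the character lattice of the torus $B/UB_o$, where $B_o$ is the stabilizer of $o$. Its rank is $r$, and $N=\Hom(M,\Z)$.
\item For $\chi\in M$, $f_\chi$ is the invertible function on $X^\circ$ given by $f_\chi(b.o)=\chi(b)$.
\item For a prime divisor $D\subset X\setminus X^\circ$, the vector $\rho_D\in N$ is defined by $\langle\chi,\rho_D\rangle=\operatorname{ord}_Df_\chi$.
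\item $\sigma\subset N_\R$ is the cone generated by all $\rho_D$, and $\sigma^\vee$ is its dual. Thus $f_\chi$ is regular on $X$ exactly when $\chi\in\sigma^\vee$.
\end{itemize}
\end{nota}

\begin{lem}\label{sol.l1}
{\rm (i)} There is a strongly finite morphism $\A^{n-r}\to X$.

{\rm (ii)} The cone $\sigma$ is strictly convex of dimension $r$.
\end{lem}

\begin{proof}
The orbit $U.o\simeq UB_o/B_o$ has dimension $n-r$, and it is an affine space since $U$ is unipotent. A sufficiently large finite-dimensional $B$-submodule of $\bk[X]$ defines an equivariant locally closed embedding of $X$ into a $B$-module. By the Kostant--Rosenlicht theorem $U.o$ is closed in this module. So $\bk[X]\to\bk[U.o]$ is surjective, which gives (i).

If $\chi\in M$ vanishes on $\sigma$, then $f_\chi$ is invertible on $X$ and $\chi=0$. Hence $\dim\sigma=r$. For any $\chi\in M$ the ideal $\{a\in\bk[X]\mid af_\chi\in\bk[X]\}$ is $B$-stable, and it is nonzero because $X$ is quasi-affine. By the Lie--Kolchin theorem it contains a $B$-eigenvector, which is proportional to some $f_\psi$. Then $\psi$ and $\chi+\psi$ lie in $\sigma^\vee$. So $\sigma^\vee$ spans $M_\R$, i.e., $\sigma$ is strictly convex.
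\end{proof}

The next lemma replaces the assumption that the cone is simplicial.

\begin{lem}\label{sol.l2}
A strictly convex rational polyhedral cone $\sigma\subset N_\R$ of full dimension $r\geq2$ has extremal rays with generators $\rho_1,\ldots,\rho_r$ such that for all $i\neq j$ some $\chi_{ij}\in\sigma^\vee\cap M$ satisfies
$$\langle\chi_{ij},\rho_i\rangle>0,\qquad\langle\chi_{ij},\rho_j\rangle=0,\qquad\langle\chi_{ij},\rho_l\rangle=0\ \text{ for all }l>i.$$
\end{lem}

\begin{proof}
For $r=2$ take the two extremal rays. Let $r\geq3$ and let $\rho_r$ generate any extremal ray. The image $\sigma'$ of $\sigma$ in $N_\R/\R\rho_r$ is strictly convex of dimension $r-1$. Its extremal rays are the images of the two-dimensional faces of $\sigma$ containing $\rho_r$, so each of them is the image of an extremal ray of $\sigma$. Choose rays of $\sigma'$ by induction and lift them in this way to $\rho_1,\ldots,\rho_{r-1}$.

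For $i,j<r$ let $\chi_{ij}$ be the pullback of the corresponding functional for $\sigma'$. It vanishes on $\rho_r$. For $i<r$ put $\chi_{ir}=\chi_{ij}$ with any $j<r$ different from $i$. For $j<r$ let $\chi_{rj}\in\sigma^\vee\cap M$ be a functional whose zero set on $\sigma$ is exactly the ray of $\rho_j$.
\end{proof}

\begin{lem}\label{sol.l3}
For every prime divisor $D\subset X\setminus X^\circ$ there are a one-parameter subgroup $\lambda:\G_m\to T$, whose class in $N$ is a positive multiple of $\rho_D$, and a morphism $v:\G_m\to U$ such that $\tau\mapsto v(\tau)\lambda(\tau).o$ extends to a morphism $\gamma:\A^1\to X$.
\end{lem}

\begin{proof}
Take an arc $\gamma_0\in X(\cO)$ transversal to $D$ at a general point. It defines a $K$-point of $X^\circ$ at which $f_\chi$ has order $\langle\chi,\rho_D\rangle$. This point lifts to $B$ over a finite extension $\bk((\tau^{1/e}))$ of $K$. After the substitution $\tau\mapsto\tau^e$ we may thus write
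$$\gamma_0=u\,t_0\,\lambda(\tau).o$$
with $u\in U(K)$, $t_0\in T(\cO)$ and a one-parameter subgroup $\lambda$. Comparing the orders of the functions $f_\chi$, we see that the class of $\lambda$ is $e\rho_D$.

We have $U(K)=U(\cO)\,U(\bk[\tau^{-1}])$. This is clear for $\G_a$, and the general case follows by induction, dividing $U$ by a central subgroup isomorphic to $\G_a$. Write accordingly $t_0^{-1}ut_0=u_0v$. Then $v\lambda(\tau).o=u_0^{-1}t_0^{-1}.\gamma_0$ belongs to $X(\cO)$. So the morphism $\G_m\to X$ that it defines extends to $\tau=0$.
\end{proof}

\begin{lem}\label{sol.l4}
Let $(\lambda_i,v_i,\gamma_i)$, $i=1,\ldots,m$, be triples as in Lemma \ref{sol.l3} and $w_1,\ldots,w_m$ be nonzero pairwise comaximal polynomials on $\A^d$. Then there is a morphism $\varphi:\A^d\to X$ such that
\begin{equation}\label{sol.eq1}
f_\chi\circ\varphi=\prod_{l=1}^mw_l^{\langle\chi,\lambda_l\rangle}\quad\text{for all }\chi\in\sigma^\vee\cap M.
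\end{equation}
\end{lem}

\begin{proof}
By comaximality the open sets $W_i=\{w_l\neq0\text{ for all }l\neq i\}$ cover $\A^d$. Any two of them meet in $W=\{w_1\cdots w_m\neq0\}$. Consider the morphisms
$$t=\prod_l\lambda_l(w_l):W\to T,\qquad t_i=\prod_{l\neq i}\lambda_l(w_l):W_i\to T,$$
and $\varphi_i=t_i.\gamma_i(w_i):W_i\to X$. On $W$ we have $\varphi_i=a_it.o$, where $a_i=t_iv_i(w_i)t_i^{-1}$ takes values in $U$. The cocycle $a_ia_j^{-1}$ defines a principal $U$-bundle on $\A^d$. It is trivial because $U$ is unipotent and $\A^d$ is affine. So there are morphisms $b_i:W_i\to U$ with $b_ia_i=b_ja_j$ on $W$, and the morphisms $b_i.\varphi_i$ glue to a morphism $\varphi:\A^d\to X$. Characters of $B$ are trivial on $U$, so $f_\chi\circ\varphi=\chi(t)$ on the dense set $W$. This is \eqref{sol.eq1}.
\end{proof}

\section{Embedding theorems for toric and spherical varieties}

\begin{thm}\label{sph.t1}
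Let $X$ be as in Notation \ref{sol.n1} and $d\leq\max(n-r,r-2)$. Then there is a strongly finite morphism $\A^d\to X$. In particular, this is so whenever $2d+1\leq n$.
\end{thm}

\begin{proof}
If $2d+1\leq n$ and $d>n-r$, then $r\geq n-d+1\geq d+2$. So the second claim follows from the first. By Lemma \ref{sol.l1}(i) it remains to treat the case where $d\geq1$ and $m=d+2\leq r$.

Let $\rho_i$ and $\chi_{ij}$ be as in Lemma \ref{sol.l2}, of which we use only the indices $i,j\leq m$. Every extremal ray of $\sigma$ is generated by some $\rho_D$. So Lemma \ref{sol.l3} provides triples $(\lambda_i,v_i,\gamma_i)$ in which the class of $\lambda_i$ is a positive multiple of $\rho_i$. Let $a$ be the largest of the nonnegative integers $\langle\chi_{ij},\lambda_l\rangle$.

Take $x:\A^d\to\A^m$ as in Theorem \ref{com.t1}. No $x_i$ is zero, since otherwise all the others would be constant. The equations of integral dependence of the coordinates of $\A^d$ over $\bk[x_1,\ldots,x_m]$ and the B\'ezout identities for the pairs $x_j,x_l$ give a constant $c\geq1$ such that for all $z\in K^d$
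\begin{equation}\label{sph.eq1}
\|z\|\leq\|x(z)\|^c\quad\text{and}\quad\max(|x_j(z)|,|x_l(z)|)\geq\|z\|^{-c}\ \text{ for }j\neq l.
\end{equation}
Choose positive integers $e_1,\ldots,e_m$ with $e_i>ac^2(e_1+\ldots+e_{i-1})$. Let $\varphi:\A^d\to X$ be given by Lemma \ref{sol.l4} for $w_i=x_i^{e_i}$.

Let $z\in K^d$ be unbounded. By \eqref{sph.eq1} there is an index $i$ with $|x_i(z)|\geq\|z\|^{1/c}$. Among the remaining indices choose $j$ with the smallest $|x_j(z)|$. Then \eqref{sph.eq1} gives $|x_l(z)|\geq\|z\|^{-c}$ for all $l\neq i,j$. For $\chi=\chi_{ij}$ the monomial \eqref{sol.eq1} involves $w_i$, and it involves neither $w_j$ nor any $w_l$ with $l>i$. Hence
$$|f_{\chi_{ij}}(\varphi(z))|\geq\|z\|^{\,e_i/c-ac(e_1+\ldots+e_{i-1})}>1.$$
So the finitely many functions $f_{\chi_{ij}}\circ\varphi$ define a finite morphism from $\A^d$ to an affine space. Since all $f_{\chi_{ij}}$ belong to $\bk[X]$, the morphism $\varphi$ is strongly finite.
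\end{proof}

\begin{thm}\label{sph.t2}
Let $X$ be a smooth quasi-affine flexible variety on which a connected solvable linear algebraic group acts with an open orbit. Then every affine variety $Z$ with $\ED(Z)\leq\dim X$ admits a strongly finite closed embedding into $X$.
\end{thm}

\begin{proof}
An invertible function on $X$ is constant on every $\G_a$-orbit and hence constant. So Theorem \ref{sph.t1} applies with $d=\dim Z$, and Corollary \ref{fle.c1} finishes the proof.
\end{proof}

\begin{cor}\label{sph.c1}
Let $Y$ be an affine spherical variety without nonconstant invertible functions and $Z$ be an affine variety with $\ED(Z)\leq\dim Y$. Then there is a closed embedding $Z\hookrightarrow Y$ whose image lies in $Y_\reg$.
\end{cor}

\begin{proof}
The case of a finite set $Z$ is trivial, so let $\dim Y\geq3$. By \cite[Theorem 2]{Sh}, for an affine spherical variety without nonconstant invertible functions the group $\SAut(Y)$ is transitive on $X=Y_\reg$. (For toric $Y$ this was proved in \cite{AKuZ}.) A Borel subgroup has an open orbit in $X$, so Theorem \ref{sph.t2} gives a strongly finite closed embedding $Z\to X$. As $Y$ is normal, $\bk[X]=\bk[Y]$. Hence the embedding $Z\to Y$ is finite and its image is closed in $Y$.
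\end{proof}

\begin{rem}
For a flexible variety without an open orbit of a solvable group, Kaliman's question is not settled here. In the smooth affine case Theorem \ref{int.t3} reduces it to the existence of a single finite morphism from $\A^{\lfloor(n-1)/2\rfloor}$.
\end{rem}

\end{document}
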